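\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Projective embeddings of Kummer varieties in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

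\begin{abstract}
We determine, in every dimension and for every $2$-rank, when the linear system $|2\Theta|$ embeds the Kummer variety of a principally polarised abelian variety in characteristic two. The classical embedding theorem fails from dimension three onwards. The Kummer map is a closed immersion if and only if $\Theta$ has no singular $2$-torsion point, or equivalently, if no lift to characteristic zero has a vanishing even theta constant. In that case the image is projectively normal, and its ideal is generated by cubics and quartics which specialise from characteristic zero. For arbitrary polarisations, we extend to characteristic two the theorems of Sasaki and Khaled on the equations of Kummer varieties. We also relate the embedding to the $a$-number, and deduce a criterion for the non-vanishing of all even theta constants in terms of the reduction at two.
\end{abstract}

\maketitle

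\section{Introduction}

The Kummer variety of an abelian variety $A$ of dimension $g$ is the quotient $X=A/\langle\iota\rangle$ by the sign involution. When $A$ has a principal polarisation with symmetric theta divisor $\Theta$, the linear system $|2\Theta|$ induces the \textbf{Kummer map}
\[
\varphi\colon X\longrightarrow\PP^{2^g-1}.
\]
Over the complex numbers, $\varphi$ is an embedding whenever $\Theta$ is irreducible \cite[Theorem 4.8.1]{BL04}. The equations and syzygies of Kummer varieties have been studied by Sasaki \cite{Sas81}, Khaled \cite{Kha93}, Tirabassi \cite{Tir12} and Caucci \cite{Cau23}, away from characteristic two, where sections split into even and odd parts.

In characteristic two there is no such splitting, and the singularities of $X$ are wild. For Jacobians of genus two curves, the classical picture nevertheless survives. The Kummer quartic was computed by Laszlo and Pauly \cite{LP02} in the ordinary case, and by Duquesne \cite{Duq10} and M\"uller \cite{Mul10} in general. Gonzalez-Hernandez \cite{GH26} showed that a model of the Jacobian and a partial desingularisation of the quartic can also be obtained by specialisation from characteristic zero. In higher dimension there is very little room for an embedding: Schilson \cite{Sch19} proved that, for ordinary $A$, the tangent space of $X$ at a singular point has dimension $2^g-1$.

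Our main result determines exactly when the classical model survives in characteristic two.

\begin{theorem}\label{main}
Let $(A,\Theta)$ be a principally polarised abelian variety over an algebraically closed field $k$ of characteristic two, with $\Theta$ symmetric. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item The Kummer map $\varphi$ is a closed immersion.
\item No point of $A[2](k)$ is a singular point of $\Theta$.
\item No quadric contains $\varphi(X)$.
\item The map $\varphi$ embeds $X$ as a projectively normal variety.
\item No lift of $(A,\Theta)$ to characteristic zero has a vanishing even theta constant.
\end{enumerate}
When they hold, the homogeneous ideal of $X$ is generated by cubics and quartics, and it is the reduction of the ideal of the Kummer variety of any lift.
\end{theorem}

Here a lift is a principally polarised abelian scheme with special fibre $(A,\Theta)$, over a complete discrete valuation ring of characteristic zero with residue field $k$. The theorem shows that the embedding fails along a divisor in the moduli space, for every $g\geq 2$. For surfaces this divisor consists of products. For $g\geq3$ it also contains all hyperelliptic Jacobians (Section \ref{secspec}).

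The closest earlier work is that of Laszlo and Pauly \cite[Section 3.1]{LP02}. For ordinary Jacobians, their formulas give a quadric containing $\varphi(X)$ for each singular $2$-torsion point of $\Theta$, and they expected that there are no quadrics otherwise. The equivalence of (2) and (3) confirms this. Their computations use a theta basis indexed by $A[2](k)$, which exists only in the ordinary case. We work instead with traces, norms and invariant vector fields (Section \ref{secchar2}).

The same methods apply to all polarisations, and show that the higher models of $X$ behave as in the work of Sasaki and Khaled (Section \ref{seceq}).

\begin{theorem}\label{powers}
Let $L$ be an ample line bundle on an abelian variety $A$ over an algebraically closed field of characteristic two, and let $\calO_X(1)$ be its norm, which pulls back to $L\otimes\iota^*L$. For every $m\geq2$, the line bundle $\calO_X(m)$ embeds $X$ as a projectively normal variety. The homogeneous ideal is generated by quadrics and cubics if $m=2$, and by quadrics if $m\geq3$.
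\end{theorem}

In many cases, the conditions of Theorem \ref{main} are decided by the group scheme $A[2]$, through the $a$-number $a(A)=\dim_k\Hom(\alpha_2,A)$ (Section \ref{seca}).

\begin{theorem}\label{anumber}
Let $(A,\Theta)$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm(a)]
\item If $a(A)\geq2$, then $\Theta$ is singular at a $2$-torsion point, and $\varphi$ is not a closed immersion.
\item If $A$ has $2$-rank zero and $a(A)=1$, then $\varphi$ is a closed immersion.
\end{enumerate}
\end{theorem}

This has a consequence in characteristic zero. If a principally polarised abelian variety over a number field has good reduction of $2$-rank zero and $a$-number one at some place above two, then none of its even theta constants vanishes. In Section \ref{secspec} we apply this to abelian varieties with complex multiplication.

\section{Multiplication of theta functions in arbitrary characteristic}\label{secmult}

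In this section, $A$ is an abelian variety of dimension $g\geq 1$ over an algebraically closed field of any characteristic. We write $\calP$ for the Poincar\'e bundle and $\equiv$ for algebraic equivalence. A vector bundle $E$ on $A$ is \textbf{IT(0)} if $H^i(A,E\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0(A)$.

We will use three known results. The first is Mukai's formula \cite[(3.4)]{Muk81} for an isogeny $f\colon A\to B$ with dual $\hat f$:
\begin{equation}\label{mukai}
f_*\calO_A\cong \pr_{1*}\big(\calP|_{B\times\ker\hat f}\big).
\end{equation}
In particular, $f_*\calO_A$ is an iterated extension of elements of $\Pic^0(B)$. The second is Koizumi's theorem, proved in all characteristics by Sekiguchi, and the third is due to Pareschi and Popa.

\begin{proposition}[\cite{Sek77,Sek78}]\label{koizumi}
Let $L$ be ample, and let $M\equiv L^2$ and $N\equiv L^n$ with $n\geq3$. Then $H^0(M)\otimes H^0(N)\to H^0(M\otimes N)$ is surjective.
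\end{proposition}

\begin{proposition}[{\cite[Proposition 3.1]{PP11}}]\label{tensor}
The tensor product of two IT(0) vector bundles is IT(0).
\end{proposition}

Now let $\Theta$ be a symmetric divisor defining a principal polarisation. We recall the situation in characteristic zero \cite[Sections 4.6 and 4.7]{BL04}. The even sections of $\calO_A(2n\Theta)$ form a space of dimension $2^{g-1}(n^g+1)$ for $n\geq 1$. The divisor $\Theta$ has odd multiplicity at exactly $2^{g-1}(2^g-1)$ points of $A[2]$. An \textbf{even theta constant vanishes} when $\Theta$ passes through one of the remaining points.

The next formula is due to Kempf \cite{Kem88} when $A[2]$ is reduced; see also \cite[Theorem 2.1]{PSM19}. We adapt the argument so that it keeps track of the scheme structure.

\begin{proposition}\label{kempf}
Let $L=\calO_A(\Theta)$. The dimension of the cokernel of
\[
\mu\colon H^0(L^2)\otimes H^0(L^2)\longrightarrow H^0(L^4)
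\]
is the length of the scheme $\Theta\cap A[2]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{kempf}]
The isogeny $\xi(x,y)=(x+y,x-y)$ of $A\times A$ satisfies $\xi^*(L\boxtimes L)\cong L^2\boxtimes L^2$, and $\xi^{-1}(A\times\{0\})$ is the diagonal as a scheme. Hence $\mu$ is the restriction of the global sections of $(L\boxtimes L)\otimes\xi_*\calO_{A\times A}$ to $A\times\{0\}$.

The kernel of $\hat\xi$ is $Z=\hat A[2]$, embedded diagonally. The sheaf $F=\pr_{2*}(\pr_1^*L\otimes\calP)$ is a line bundle on $\hat A$ whose formation commutes with base change. Evaluation at the origin of $A$ gives a map $\mathrm{ev}\colon F\to\calO_{\hat A}$. By \eqref{mukai} and the K\"unneth formula, $\mu$ is identified with
\[
1\otimes\mathrm{ev}\colon H^0(Z,F\otimes F|_Z)\longrightarrow H^0(Z,F|_Z).
\]
Identify $\hat A$ with $A$ by the polarisation, and let $s$ be the addition map. Then $\pr_1^*L\otimes\calP\cong s^*L\otimes\pr_2^*L^{-1}$. Thus $F\cong L^{-1}$, the isomorphism being given by the section with divisor $s^*\Theta$, and the zero scheme of $\mathrm{ev}$ is $\Theta$. The result follows.
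\end{proof}

\begin{proposition}\label{noquadric}
Suppose that the characteristic is two and that no $2$-torsion point is a singular point of $\Theta$. Then $\Sym^2H^0(L^2)\to H^0(L^4)$ is injective.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{noquadric}]
The principally polarised variety $A$ has a lift $\calA$ \cite[Theorem 2.4.1]{Oor71}. The symmetric rigidified line bundles inducing its polarisation form a torsor under the finite flat group scheme $\hat{\calA}[2]$. So, after a finite extension of the base ring, $L$ lifts to a symmetric line bundle, and $\Theta$ lifts to a symmetric relative divisor $\tilde\Theta$.

By hypothesis, $\tilde\Theta$ is smooth of relative dimension $g-1$ along the finite scheme $T=\tilde\Theta\cap\calA[2]$. As $T$ is the preimage of the diagonal under $(1,\iota)\colon\tilde\Theta\to\tilde\Theta\times\tilde\Theta$, it is locally defined in $\tilde\Theta$ by $g-1$ equations. Together with a uniformiser these form a regular sequence, so $T$ is flat.

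The generic fibre of $T$ is reduced and consists of smooth points of the theta divisor. Its geometric points are therefore exactly the $2$-torsion points of odd multiplicity. Hence $\Theta\cap A[2]$ has length $2^{g-1}(2^g-1)$. By Proposition \ref{kempf}, the rank of $\mu$ is
\[
4^g-2^{g-1}(2^g-1)=2^{g-1}(2^g+1)=\dim\Sym^2H^0(L^2).\qedhere
\]
\end{proof}

\section{The structure of Kummer varieties in characteristic two}\label{secchar2}

From now on, $k$ is algebraically closed of characteristic two, and $\pi\colon A\to X$ is the quotient map. The \textbf{trace} and the \textbf{norm} of a function $f$ on $A$ are
\[
\Tr(f)=f+\iota^*f,\qquad \Nm(f)=f\cdot\iota^*f=f^2+f\Tr(f).
\]
The traces form an ideal $\mathcal I_S\subset\calO_X$, defining a closed subscheme $S$. In $\calO_A$ they generate the ideal of the fixed scheme $A[2]$, so $S$ is supported on $\pi(A[2](k))$.

We write $\g$ for the space of invariant vector fields on $A$. They commute with $\iota^*$, because $\iota$ acts on $\g$ by $-1=1$.

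\subsection{The Kummer variety inside the symmetric square}

For surfaces, Schr\"oer \cite{Sch09} studied $X$ through the addition map on the Hilbert scheme of two points. We use the symmetric square in a similar way.

\begin{proposition}\label{fibre}
The variety $X$ is the scheme-theoretic fibre over $0$ of the addition map $\Sym^2A\to A$. Every regular function on $X$ is locally the sum of a norm and a trace, and $S$ is a local complete intersection of length $2^g$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{fibre}]
Let $\sigma$ exchange the factors of $A\times A$. Let $C$ be the direct image of $\calO_{A\times A}$ on $\Sym^2A$, with the differential $1+\sigma$. Its sheaf of cycles is $\calO_{\Sym^2A}$.

If $B$ is the ring of an affine open subset of $A$, with $k$-basis $(b_i)$, then $(B\otimes B)^\sigma$ has as a basis the $b_i\otimes b_i$ and the $(1+\sigma)(b_i\otimes b_j)$ with $i<j$. So $b\mapsto b\otimes b$ is a ring isomorphism from $B$ to the cohomology of $B\otimes B$. The cohomology of $C$ is therefore the structure sheaf of a smooth subvariety $D\subset\Sym^2A$, and the diagonal map $A\to D$ is the relative Frobenius. Its composite with addition is $[2]$. Hence $D\to A$ is the Verschiebung, which is finite and flat of degree $2^g$.

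Regular parameters $t_1,\dots,t_g$ of $\calO_{A,0}$ form a regular sequence both on $C$ and on its cohomology, by flatness. If $t$ is a non-zero-divisor on a differential module and on its cohomology, the long exact sequence shows that cycles and cohomology both commute with reduction modulo $t$. We apply this $g$ times. The fibre of $A\times A$ over $0$ is $A$, on which $\sigma$ acts as $\iota$. So the fibre of $\Sym^2A$ is $X$, and the fibre of $D$ is $S$. Finally, $b\otimes b$ restricts to $\Nm(b)$.
\end{proof}

\subsection{Sections of ample line bundles}

Let $L$ be an ample line bundle on $A$. Taking norms of transition functions gives an ample line bundle $\calO_X(1)$ with pull-back $M=L\otimes\iota^*L$. We set
\[
V_n=H^0(X,\calO_X(n))=H^0(A,M^n)^\iota .
\]

\begin{proposition}\label{sections}
For $n\geq1$ there is an exact sequence
\[
0\longrightarrow\Tr H^0(A,M^n)\longrightarrow V_n\longrightarrow H^0(S,\calO_S(n))\longrightarrow0,
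\]
and $\dim V_n=2^{g-1}(n^g\chi(L)+1)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sections}]
Consider the exact sequences
\begin{gather*}
0\to\calO_X(n)\to\pi_*M^n\xrightarrow{\Tr}\mathcal I_S(n)\to0,\\
0\to\mathcal I_S(n)\to\calO_X(n)\to\calO_S(n)\to0.
\end{gather*}
For $i\geq1$, the first gives $H^i(\mathcal I_S(n))\cong H^{i+1}(\calO_X(n))$, and the second shows that $H^i(\mathcal I_S(n))$ surjects onto $H^i(\calO_X(n))$. By descending induction, all these groups vanish. Both sequences are then exact on global sections, and they give $2\dim V_n=h^0(M^n)+2^g$.
\end{proof}

Suppose that $L=\calO_A(\Theta)$ is principal and symmetric. Then $\dim V_1=2^g$, so every element of $H^0(A,\calO_A(2\Theta))$ is invariant and $V_1$ defines the Kummer map. Moreover,
\begin{equation}\label{dims}
V_1\cong H^0(S,\calO_S(1)),\qquad \dim V_2=\dim\Sym^2V_1.
\end{equation}
In this case we regard $\calO_X(1)$ as a sheaf of rational functions. If $\theta$ is a local equation of $\Theta$ on an $\iota$-stable open set, then $\iota^*\theta=u\theta$ for a unit $u$, and $\calO_X(1)$ is locally generated by
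\[
e=\frac1{\Nm(\theta)}=\frac{1}{u\theta^2}.
\]

\subsection{The tangent space at the origin}

Let $(R,\m)$ be the local ring of $A$ at $0$, and let $(R^\iota,\n)$ be the local ring of $X$ at $\pi(0)$. Let $\m^{[2]}$ be the ideal generated by the squares of elements of $\m$. The ring of the Frobenius kernel is
\[
\bar R=R/\m^{[2]}\cong k[x_1,\dots,x_g]/(x_1^2,\dots,x_g^2).
\]
Derivations of $R$ act on $\bar R$. Since $\g$ generates the $R$-module of derivations, the only elements of $\bar R$ killed by $\g$ are the constants.

Part (a) below rests on a known property of the vector invariants of $\Z/2\Z$; compare \cite{CH97,Sch19}.

\begin{proposition}\label{local}
\begin{enumerate}[\rm(a)]
\item We have $\dim\n/\n^2\geq2^g-1$.
\item We have $\n R=\m^{[2]}$.
\item The trace induces a linear map $\tau\colon\bar R\to\n/\n^2$, and the class of $\Tr(f\cdot\iota^*h)$ is $\tau(fh)$ for all $f,h\in R$.
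\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{local}]
We will use the identity
\begin{equation}\label{trtr}
\Tr(f)\Tr(h)=\Tr(fh)+\Tr(f\cdot\iota^*h),
\end{equation}
which holds for any involution.

(a) By Proposition \ref{fibre}, $X$ is locally defined in $\Sym^2A$ by $g$ equations. After completing, it is enough to show that $k[x_1,\dots,x_g,y_1,\dots,y_g]^\sigma$, where $\sigma$ exchanges $x_i$ and $y_i$, needs at least $2^g-1+g$ generators. Grade this ring by $\Z^g$, with $x_i$ and $y_i$ of degree the $i$-th basis vector.

In each of the $2^g-1$ non-zero degrees in $\{0,1\}^g$, no monomial is fixed by $\sigma$. So there is a linear form on the invariants of that degree taking the value $1$ on the trace of every monomial. The invariants of smaller non-zero degree are spanned by traces of monomials, so by \eqref{trtr} this form kills the decomposable invariants. Each of these degrees thus requires a generator. So does the degree of each $x_iy_i$, where the decomposable invariants are the multiples of $(x_i+y_i)^2$.

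(b) The Frobenius kernel lies in $A[2]$, so $\Tr(R)\subset\m^{[2]}$. By Proposition \ref{fibre}, $\n$ is spanned by $\Tr(R)$ and the elements $f^2+f\Tr(f)$ with $f\in\m$. This gives both inclusions.

(c) All traces lie in $\n$. For $f\in\m$ and $h\in R$ we have
\[
\Tr(f^2h)=\Tr(f)\Tr(fh)+\Nm(f)\Tr(h)\in\n^2,
\]
so $\tau$ is well defined. The last assertion follows from \eqref{trtr}.
\end{proof}

For a principal polarisation, let $J=\calO_X(1)\otimes R^\iota/\n^2$ be the space of first order jets at $\pi(0)$. If $\varphi$ is a closed immersion, then $V_1\to J$ is surjective. The next result is the reason for the failure of the classical theorem.

\begin{proposition}\label{obstruction}
If $\Theta$ is singular at the origin, then $V_1\to J$ is not surjective.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{obstruction}]
We have $\dim J\geq2^g=\dim V_1$, so it suffices to find a non-zero element of the kernel. We will show that $1=\Nm(\theta)e$ is such an element, that is, that $\Nm(\theta)\in\n^2$.

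We first claim that
\begin{equation}\label{claim}
\theta\,\partial\theta\in\m^{[2]}\qquad\text{for all }\partial\in\g.
\end{equation}
Choose equations $\theta_U$ for $\Theta$ on an open cover of $A$. The differences of the functions $\partial\theta_U/\theta_U$ form a cocycle with values in $\calO_A$. Translations act trivially on $H^1(A,\calO_A)$, so any $\partial'\in\g$ takes this cocycle to a coboundary. Therefore there are regular functions $c_U$ such that the $\partial'(\partial\theta_U/\theta_U)+c_U$ glue to a function $\wp\in H^0(A,\calO_A(2\Theta))=V_1$. At the origin, we obtain an invariant function
\[
\wp\Nm(\theta)=u\big(\partial'(\theta\,\partial\theta)+c\,\theta^2\big)\in R^\iota .
\]
It lies in $\n$, because $\theta\in\m^2$. By Proposition \ref{local}(b), $\partial'(\theta\,\partial\theta)\in\m^{[2]}$ for every $\partial'$. So $\theta\,\partial\theta$ is constant in $\bar R$, and \eqref{claim} follows.

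Now write $\theta=\sum_if_i$, where each $f_i$ is a product of two elements of $\m$. Then $\Nm(f_i)\in\n^2$ and $f_i\,\partial f_i\in\m^{[2]}$. Put $\gamma=\sum_{i<j}f_if_j$. We have
\[
\Nm(\theta)=\sum_i\Nm(f_i)+\sum_{i<j}\Tr(f_i\cdot\iota^*f_j),
\]
so the class of $\Nm(\theta)$ in $\n/\n^2$ is $\tau(\gamma)$. On the other hand, in $\bar R$,
\[
\partial\gamma=\sum_{i\neq j}f_i\,\partial f_j=\theta\,\partial\theta=0
\]
for all $\partial\in\g$. Thus $\gamma$ is constant in $\bar R$, and $\tau(\gamma)=0$ because $\Tr(1)=0$.
\end{proof}

\section{Projective normality and the equations of Kummer varieties}\label{seceq}

In this section $L$ is again any ample line bundle on $A$. We will prove the following, more precise, version of Theorem \ref{powers}.

\begin{theorem}\label{ring}
\begin{enumerate}[\rm(a)]
\item The multiplication map $V_1\otimes V_n\to V_{n+1}$ is surjective for $n\geq2$.
\item Let $m\geq1$, and suppose that $\Gamma=\bigoplus_{n\geq0}V_{mn}$ is generated by $V_m$. Then the kernel of $\Sym V_m\to\Gamma$ has no minimal generator of degree $d$ with $m(d-2)\geq3$.
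\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ring}]
Choose an isogeny $f\colon A\to B$ and a line bundle $L_0$ defining a principal polarisation of $B$, with $f^*L_0\cong L$ \cite[\S23, Theorem 4]{Mum70}. The sections of $L_0\otimes\iota^*L_0$ have no base point, and they are all invariant by Proposition \ref{sections}. So they pull back to a base point free subspace of $V_1$.

If $N\equiv L^n$, then $N$ is a pull-back from $B$, and by \eqref{mukai} the bundle $f_*N$ is an iterated extension of line bundles algebraically equivalent to $L_0^n$. For $n\geq 1$ these have no higher cohomology. Applying Proposition \ref{koizumi} to each of them, we find that
\begin{equation}\label{surj}
V_1\otimes H^0(A,N)\to H^0(A,M\otimes N)\ \text{ is surjective if $N\equiv L^n$ and $n\geq3$.}
\end{equation}

(a) The trace is linear over invariant sections. By \eqref{surj}, the image of $V_1\otimes V_n$ therefore contains
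\[
V_1\cdot\Tr H^0(M^n)=\Tr\big(V_1\cdot H^0(M^n)\big)=\Tr H^0(M^{n+1}).
\]
Some element of $V_1$ vanishes nowhere on $S$, so by Proposition \ref{sections} this image also surjects onto $H^0(\calO_S(n+1))$. By the same proposition, it is all of $V_{n+1}$.

(b) Let $P=\Sym V_m$. We must show that $\Tor_1^P(\Gamma,k)_d=0$. Put $\tilde\Gamma=\bigoplus_{n\geq0}H^0(A,M^{mn})$ and $T=\Tr\tilde\Gamma$. There are exact sequences of graded $P$-modules
\[
0\to T\to\Gamma\to\Gamma/T\to0,\qquad 0\to\Gamma\to\tilde\Gamma\to T\to0.
\]
It is therefore enough to prove the vanishing in degree $d$ of
\[
\Tor_0^P(\Gamma,k),\qquad\Tor_1^P(\Gamma/T,k),\qquad\Tor_1^P(\tilde\Gamma,k).
\]

The first group vanishes by hypothesis. For the second, $(\Gamma/T)_n=H^0(\calO_S(mn))$ for $n\geq1$. An element $v\in V_m$ vanishing nowhere on $S$ is thus a non-zero-divisor on $\Gamma/T$, and the quotient by $v$ is concentrated in degrees $0$ and $1$. Computing over $P/(v)$, we see that $\Tor_1^P(\Gamma/T,k)$ lives in degrees at most $2$, whereas $d\geq3$.

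For the third, we use the standard kernel bundle method. The group is the homology of the Koszul complex
\[
\textstyle\bigwedge^2V_m\otimes\tilde\Gamma_{d-2}\longrightarrow V_m\otimes\tilde\Gamma_{d-1}\longrightarrow\tilde\Gamma_d .
\]
Let $E$ be the kernel of the surjection $V_m\otimes\calO_A\to M^m$, so that the space of cycles is $H^0(E\otimes M^{m(d-1)})$. Applying \eqref{surj} $m$ times shows that $E\otimes N$ is IT(0) whenever $N\equiv L^n$ with $n\geq3$. As $2m(d-2)\geq6$, Proposition \ref{tensor} gives $H^1(E\otimes E\otimes M^{m(d-2)})=0$. Hence
\[
V_m\otimes H^0(E\otimes M^{m(d-2)})\longrightarrow H^0(E\otimes M^{m(d-1)})
\]
is surjective. So the cycles are spanned by elements $\sum_iv_i\otimes vr_i$ with $\sum_iv_ir_i=0$, and such an element is the boundary of $\sum_i(v_i\wedge v)\otimes r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
For $m\geq2$, Theorem \ref{ring}(a) shows that $V_m$ generates $\Gamma$. Since $\calO_X(m)$ is ample and $X$ is normal, it defines a projectively normal embedding. The degrees of the generators of the ideal are bounded by Theorem \ref{ring}(b).
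\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the statements on lifts]
Translating $\Theta$ by a point of $A[2](k)$ keeps it symmetric and does not change $|2\Theta|$. So (1) implies (2) by Proposition \ref{obstruction}. Proposition \ref{noquadric} shows that (2) implies (3). If (3) holds, then $\Sym^2V_1\to V_2$ is bijective by \eqref{dims}, and (4) follows from Theorem \ref{ring}(a). Clearly (4) implies (1). Under these conditions, the ideal contains no quadric, and it is generated in degree at most four by Theorem \ref{ring}(b).
\end{proof}

We do not give a criterion for the very ampleness of $\calO_X(1)$ itself when the polarisation is not principal.

\section{The Kummer map and the \texorpdfstring{$a$}{a}-number}\label{seca}

We return to a principal polarisation. The integer $a(A)$ is the dimension of the kernel of the semilinear map $\partial\mapsto\partial^2$ on $\g$, and equally the corank of the Verschiebung on cotangent spaces. Let $I=\Tr(R)R$ be the ideal of $A[2]$ at the origin. Since $[2]$ is the composite of Frobenius and Verschiebung,
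\begin{equation}\label{aformula}
a(A)=\dim_k\m^{[2]}/(I+\m\,\m^{[2]}).
\end{equation}

The space $\g$ acts on $\calO_X(1)$ by differentiation of rational functions. Indeed, locally,
\[
\partial e=\ell_\partial\,e,\qquad\text{where }\ \ell_\partial=\frac{\partial u}{u}=\Tr\Big(\frac{\partial\theta}{\theta}\Big)\ \text{ is regular and invariant.}
\]

\begin{proposition}\label{normalise}
After translating $\Theta$ by a point of $A[2](k)$, the ideal $\n$ is generated by $\Tr(R)$ and the functions $\ell_\partial$ with $\partial\in\g$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{normalise}]
We have
\begin{equation}\label{dnorm}
\partial\Tr(f)=\Tr(\partial f),\qquad\partial\Nm(f)=\Tr(\partial f\cdot\iota^*f).
\end{equation}
By Proposition \ref{fibre}, $\g$ acts as zero on $\calO_S$. So $\partial$ acts on $\calO_S(1)$ as multiplication by a function on $S$, given locally by $\ell_\partial$. Let $\mathfrak a\subset H^0(\calO_S)$ be the ideal generated by these functions.

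A function in $V_1$ killed by $\g$ is the square of an element of $H^0(A,\calO_A(\Theta))$, so it is constant. By \eqref{dims}, the annihilator of $\mathfrak a$ has dimension one. The ring $H^0(\calO_S)$ is Gorenstein by Proposition \ref{fibre}, so $\mathfrak a$ has codimension one. It is thus the maximal ideal of a point of $S$, which we move to $\pi(0)$ by a translation.
\end{proof}

We fix this choice of $\Theta$ for the rest of the section.

\subsection{The case of $a$-number at least two}

\begin{proof}[Proof of Theorem \ref{anumber}(a)]
We assume that $\theta\notin\m^2$ and prove that $a(A)\leq1$. By Propositions \ref{normalise} and \ref{local}(b), the ideal $\m^{[2]}$ is generated by $I$ and the $\ell_\partial$. If $\theta$ is a unit, then all $\ell_\partial$ lie in $I$, and $a(A)=0$.

Otherwise, complete $\theta$ to regular parameters $\theta,x_2,\dots,x_g$. The $\m$-primary ideal $I$ is generated by their traces
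\[
(u+1)\theta,\ \Tr(x_2),\ \dots,\ \Tr(x_g),
\]
which therefore form a regular sequence. It follows that $(I:\theta)=I+(u+1)$. Differentiating $\iota^*\theta=u\theta$ gives
\begin{equation}\label{rel}
(u+1)\,\partial\theta+u\,\ell_\partial\,\theta=\Tr(\partial\theta)\in I.
\end{equation}
Choose $\delta\in\g$ such that $\delta\theta$ is a unit. Then \eqref{rel} for $\delta$ shows that $u+1\in I+(\ell_\delta)$. For any $\partial\in\g$, put $c=\partial\theta/\delta\theta$. Adding $c$ times the relation for $\delta$ to the relation for $\partial$, we get $(\ell_\partial+c\,\ell_\delta)\theta\in I$. Hence $\ell_\partial\in I+(u+1,\ell_\delta)=I+(\ell_\delta)$. So $\m^{[2]}=I+(\ell_\delta)$, and $a(A)\leq1$ by \eqref{aformula}.
\end{proof}

\subsection{The case of $2$-rank zero}

\begin{proof}[Proof of Theorem \ref{anumber}(b)]
The origin is the only point of $A[2](k)$. By Proposition \ref{obstruction} and the equivalence of (1) and (2), it suffices to prove that the image $U$ of $V_1\to J$ is all of $J$.

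The map $\partial\mapsto\partial^2$ on $\g$ is nilpotent and has a kernel of dimension one. So there is a $\partial$ such that $\partial,\partial^2,\partial^4,\dots,\partial^{2^{g-1}}$ is a basis of $\g$. Put $h=2^{g-1}$. The restricted enveloping algebra of $\g$ is $k[\partial]/(\partial^{2h})$, and it is dual to $\bar R$ under the pairing $(D,f)\mapsto(Df)(0)$. Let $z_0,\dots,z_{2h-1}$ be the basis of $\bar R$ dual to the powers of $\partial$. Then $\partial z_i=z_{i-1}$, and by the Leibniz rule
\[
z_h\,\partial z_h=z_hz_{h-1}=\binom{2h-1}{h}z_{2h-1}=z_{2h-1}.
\]

By \eqref{dnorm}, $\partial$ preserves $\n$, so it acts on $J$ and preserves $U$. As $\ell_\partial\in\n$, we have $\partial(fe)=(\partial f)e$ in $J$ for $f\in\n$. Since $V_1$ surjects onto $H^0(\calO_S(1))$, we also have
\[
J=U+\tau(\bar R)e.
\]
Lift $z_h$ to $z\in\m$. There is then a $b\in\bar R$ with $(\Nm(z)+\tau(b))e\in U$. Applying $\partial$, and using \eqref{dnorm} and Proposition \ref{local}(c), we obtain
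\[
\tau(z_{2h-1}+\partial b)\,e\in U.
\]
The coefficient of $z_{2h-1}$ in $\partial b$ is zero, so $z_{2h-1}+\partial b$ generates $\bar R$ as a $k[\partial]$-module. As $\tau$ commutes with $\partial$, it follows that $\tau(\bar R)e\subset U$, and so $U=J$.
\end{proof}

The hypothesis on the $2$-rank is needed: the product of an ordinary and a supersingular elliptic curve has $a$-number one, and its theta divisor is singular at a $2$-torsion point.

\section{Theta constants and reduction at two}\label{secspec}

\subsection{Specialisation from characteristic zero}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\calA$ be the universal deformation of the principally polarised variety $A$. Its base $\Lambda$ is a power series ring over the Witt vectors $W(k)$ \cite[Theorem 2.4.1]{Oor71}, and every lift is a pull-back of $\calA$. Let $\lambda$ be the polarisation. The symmetric line bundle $\mathcal M=(1,\lambda)^*\calP$ restricts to $\calO(2\Theta)$ on each geometric fibre. We let $\iota$ act on it, trivially along the zero section.

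For $n\geq1$, the module $H^0(\calA,\mathcal M^n)$ is free and commutes with base change. On every fibre, its invariants have dimension $2^{g-1}(n^g+1)$. This is the classical formula in characteristic zero, and Proposition \ref{sections} in characteristic two. As $\Lambda$ is reduced, the invariants $\calV_n$ are therefore free and commute with base change too. Define
\[
\Delta=\det\big(\Sym^2\calV_1\longrightarrow\calV_2\big)\in\Lambda .
\]
By Proposition \ref{kempf}, $\Delta$ vanishes at a point of characteristic zero exactly when an even theta constant does. Condition (3) says that $\Delta$ is a unit, so it implies (5).

For the converse, we first show that $2$ does not divide $\Delta$. Condition (3) is open on the moduli stack of principally polarised abelian varieties of dimension $g$ over $k$, and this stack is irreducible \cite[Chapter IV, Corollary 5.10]{FC90}. The condition holds at some point by Theorem \ref{anumber}(b), because there are supersingular points with $a$-number one \cite[Theorem 4.9]{LO98}. It therefore holds at the generic point of $\Lambda/2$, as required.

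Suppose now that (3) fails. Then $\Delta$ has a prime factor $q$ in the factorial ring $\Lambda$, and $2\neq0$ in the complete local domain $\Lambda/q$. Extend $2$ to a system of parameters of $\Lambda/q$, divide by a minimal prime over the other parameters, and normalise. We obtain a complete discrete valuation ring, finite over $W(k)$ and of characteristic zero, in which $\Delta$ vanishes. Thus (5) fails.

Finally, when (4) holds, the maps $\Sym^n\calV_1\to\calV_n$ are surjective by Nakayama's lemma, so their kernels are direct summands and commute with base change. For any lift, the forms vanishing on $X$ are therefore exactly the reductions of the integral forms vanishing on the Kummer variety of the generic fibre.
\end{proof}

Together with Theorem \ref{anumber}(b), this gives the following.

\begin{corollary}\label{nonvanishing}
Let $A$ be a principally polarised abelian variety over a number field. If $A$ has good reduction at a place above two, and the reduction has $2$-rank zero and $a$-number one, then all even theta constants of $A$ are non-zero.
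\end{corollary}

For example, let $F$ be a CM field of degree $2g$ in which two is inert, and fix an embedding of $\overline\Q$ in $\overline\Q_2$. Frobenius permutes the embeddings of $F$ cyclically, so we may index them by $\Z/2g\Z$, and $\Phi=\{0,1,\dots,g-1\}$ is a CM type. Let $A$ have complex multiplication by $\calO_F$ of type $\Phi$. After a field extension it has good reduction.

The Dieudonn\'e module modulo two of the reduction is a sum of lines indexed by $\Z/2g\Z$. Up to a shift of the indices, the kernel of Frobenius is the sum of the lines with $i\in\Phi$, and its image is the sum of those with $i-1\notin\Phi$. So Frobenius is nilpotent, and its kernel and image meet in one line. The reduction thus has $2$-rank zero and $a$-number one. By Corollary \ref{nonvanishing}, no even theta constant vanishes, for any principal polarisation of $A$.

\subsection{Kummer varieties of Jacobians}

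\begin{corollary}\label{jacobians}
Let $\mathcal C$ be a smooth projective curve of genus $g\geq2$ over $k$. The Kummer map of its Jacobian is a closed immersion if and only if $h^0(\kappa)\leq1$ for every theta characteristic $\kappa$ of $\mathcal C$. If it is not a closed immersion, then its image is not normal.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{jacobians}]
The multiplicities of $\Theta$ at the $2$-torsion points are the numbers $h^0(\kappa)$, by the Riemann--Kempf singularity theorem \cite{Kem73}. So the first statement follows from Theorem \ref{main}.

For the second, it is enough to check that the finite map $\varphi$ is birational onto its image, and the classical argument applies. The member $(\Theta+w)+(\Theta-w)$ of $|2\Theta|$ contains $x$ if and only if $w\in(\Theta+x)\cup(\Theta-x)$. As $\Theta$ is irreducible, $\varphi(\pi(x))$ determines $\pm x$. Suppose that $2x\neq0$ and that the differential of $\varphi\circ\pi$ at $x$ kills $\partial\in\g$. Letting $w$ vary in $(\Theta+x)\setminus(\Theta-x)$, we see that $\partial$ is tangent to $\Theta$ everywhere. Since the polarisation is principal, $\partial=0$. So $\varphi$ is injective and generically unramified.
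\end{proof}

The condition of Corollary \ref{jacobians} holds for every curve of genus two, which explains why no failure appears in \cite{GH26}. It also holds for a general curve of any genus \cite[Proposition 3.1]{LP02}. It fails for every hyperelliptic curve of genus $g\geq3$, as we may take $\kappa=(g-1)w$ for a Weierstrass point $w$. In genus three, a theta characteristic with two independent sections makes the curve hyperelliptic. Therefore, in characteristic two, $|2\Theta|$ embeds the Kummer threefold of $\mathcal C$ in $\PP^7$ if and only if $\mathcal C$ is a plane quartic.

\end{document}
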